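# Algebraic connectivity of minor free graphs – On a problem of Barrière, Huemer, Mitsche and Orden

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algebraic connectivity of minor free graphs is a basic quantity in spectral partitioning. Barrière, Huemer, Mitsche and Orden [On the Fiedler value of large planar graphs, Linear Algebra Appl. 439 (2013) 2070–2084] showed that its maximum over $n$-vertex planar graphs lies between $2+\Theta(n^{-2})$ and $2+O(n^{-1})$. They left similar gaps for outerplanar graphs, graphs on a surface and $K_r$-minor free graphs. In this paper, these four gaps are closed. For large $n$, the double wheel and the fan are the unique planar and outerplanar extremal graphs, and the maximum for $K_r$-minor free graphs is exactly $r-2$. On a surface of Euler genus $\gamma$ the maximum is $2+4\pi^2(\lfloor\gamma/2\rfloor+1)^2n^{-2}+O(n^{-3})$. We also show that in every infinite proper minor-closed class the maximum is eventually either an integer $s$, or $s+cn^{-2}+O(n^{-3})$ with $c>0$. The proofs use slowly varying test vectors and a reduction to $K_{1,t}$-minor free graphs.

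## 1 Introduction

Given a graph $G$ of order $n$, let $0=\lambda_1(G)\le\cdots\le\lambda_n(G)$ be its Laplacian eigenvalues. Fiedler [6] called $a(G)=\lambda_2(G)$ the *algebraic connectivity* of $G$. Spielman and Teng [14] proved that $a(G)\le 8\Delta(G)/n$ for planar graphs. Bounds of order $\Delta/n$ were then obtained by Kelner [8] for graphs of bounded genus and bounded degree, and by Biswal, Lee and Rao [4] for graphs with an excluded minor. These bounds give only a constant when some degree is linear in $n$.

A class of graphs is *minor-closed* if it contains all minors of its members, and *proper* if it omits some graph. Let $a(n,\mathbb G)$ be the maximum of $a(G)$ over the $n$-vertex graphs in a class $\mathbb G$.

**Problem 1.1.** *Given a proper minor-closed class $\mathbb G$, determine $a(n,\mathbb G)$ and the graphs that attain it.*

The parallel problem for the adjacency spectral radius is well understood. Tait and Tobin [16] solved it for large planar and outerplanar graphs, and Liu, Ning and Wang [11] completed the planar case. Tait [15] treated $K_r$-minor free graphs and graphs of bounded Colin de Verdière parameter. Zhai and Lin [18] settled $K_{s,t}$-minor free graphs, and Zhai, Fang and Lin [17] studied graphs on surfaces. For Problem 1.1, Barrière, Huemer, Mitsche and Orden obtained the following bounds.

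**Theorem 1.1** ([3]).

1. *For planar graphs, $2+\Theta(n^{-2})\le a(n,\mathbb G)\le 2+O(n^{-1})$.*
2. *For outerplanar graphs, $1+\Theta(n^{-2})\le a(n,\mathbb G)\le 1+O(n^{-1})$.*
3. *For graphs of bounded genus, $2+\Theta(n^{-2})\le a(n,\mathbb G)\le 2+O(n^{-1/2})$.*
4. *For $K_r$-minor free graphs, $r-2\le a(n,\mathbb G)\le O(r\sqrt{\log r})$. If $4\le r\le 9$, then $a(n,\mathbb G)\le r-2+O(n^{-1/2})$.*

To our knowledge, all four gaps have remained open. In this paper they are closed.

We write $\nabla$ for the join and $\mu(G)$ for the Colin de Verdière parameter. The graphs with $\mu\le2$, $\mu\le3$ and $\mu\le4$ are the outerplanar, planar and linklessly embeddable graphs, respectively (see [7]).

**Theorem 1.2.** *Let $m\ge2$ and let $n$ be large enough. Let $G$ have the maximum algebraic connectivity among $n$-vertex graphs with $\mu\le m$.*

1. *If $m=2$, then $G\cong K_1\nabla P_{n-1}$ and $a(G)=1+4\sin^2\frac{\pi}{2(n-1)}$.*
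2. *If $m\ge3$, then $a(G)=m-1+4\sin^2\frac{\pi}{n-m+1}$. The extremal graphs are exactly the graphs $F\nabla C_{n-m+1}$, where $F$ is a non-complete graph of order $m-1$.*

*In particular, the double wheel $2K_1\nabla C_{n-2}$ is the unique extremal planar graph.*

For complete minors, the lower bound in Theorem 1.1 is exact for every $r$.

**Theorem 1.3.** *Let $r\ge3$ and let $n$ be large enough. Every $n$-vertex $K_r$-minor free graph $G$ satisfies $a(G)\le r-2$. Equality holds if and only if $G\cong F\nabla(n-r+2)K_1$ for a graph $F$ of order $r-2$.*

On a surface of Euler genus at least two, the double wheel is no longer extremal.

**Theorem 1.4.** *Let $\mathbb G$ be the class of graphs embeddable in a closed surface of Euler genus $\gamma$, orientable or not, and let $p=\lfloor\gamma/2\rfloor+1$. For large $n$,*
$$2+4\sin^2\frac{\pi p}{n-2+4p}\le a(n,\mathbb G)\le 2+4\sin^2\frac{\pi p}{n-2-2\gamma}.$$
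*Hence $a(n,\mathbb G)=2+4\pi^2p^2n^{-2}+O(n^{-3})$.*

Now let $\mathbb G$ be any infinite proper minor-closed class. Let $s(\mathbb G)$ be the largest integer $s\ge0$ such that $K_{s,m}\in\mathbb G$ for all $m$.

**Theorem 1.5.** *Let $s=s(\mathbb G)$. For large $n$, every graph attaining $a(n,\mathbb G)$ contains $K_{s,n-s}$ as a spanning subgraph. Moreover,*
$$a(n,\mathbb G)=\begin{cases}s&\text{if } sK_1\nabla P_m\notin\mathbb G\text{ for some }m,\\ s+cn^{-2}+O(n^{-3})&\text{otherwise,}\end{cases}$$
*where $c\ge\pi^2$ depends only on $\mathbb G$.*

Section 5 describes $c$ as a supremum of spectral gaps of metric graphs with finitely many shapes. We evaluate it only for the classes in Theorems 1.2 and 1.4, and we do not estimate how large $n$ must be.

Our reduction to $K_{1,t}$-minor free graphs follows Zhai and Lin [18]. They delete a dominating clique $K$, supplied by Tait [15], and observe that the remainder is $K_{1,t}$-minor free. The Perron vector is almost constant on the remainder, so the number of edges in each small piece is decided first. They call this *local edge maximality*. Finer features matter only at lower order.

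Our argument has a similar order of comparison, with two differences. A Fiedler vector is far from constant, so we construct slowly varying test vectors instead. Also, no dominating set is given in advance, so the edges we count are those from a small piece to $K$. The test vectors then force $K$ to be joined to every other vertex (Theorem 3.1).

## 2 Preliminaries

Graphs are finite and simple unless they are called multigraphs. We write $|G|$ for the order of $G$, $e(G)$ for its size, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. The number of neighbors of $x$ in $S$ is $d_S(x)$. For $f:V(G)\to\mathbb R$, put
$$\mathcal E_G(f)=\sum_{xy\in E(G)}(f(x)-f(y))^2,\qquad \operatorname{Var}(f)=\min_{\xi\in\mathbb R}\sum_x(f(x)-\xi)^2 .$$
Then $a(G)$ is the minimum of $\mathcal E_G(f)/\operatorname{Var}(f)$ over non-constant $f$. The indicator of a set $P$ gives
$$e(P,V(G)\setminus P)\ge a(G)\,|P|\left(1-\frac{|P|}{|G|}\right).\tag{1}$$
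We also recall that $a(P_N)=4\sin^2\frac{\pi}{2N}$ and $\lambda_j(C_N)=4\sin^2\frac{\pi\lfloor j/2\rfloor}{N}$.

From now on, $\mathbb G$ is an infinite proper minor-closed class and $s=s(\mathbb G)$. We fix $t\ge3$ with $K_{s+1,t}\notin\mathbb G$. All implied constants depend only on $\mathbb G$. We need three known results.

**Lemma 2.1** (Mader [12]). *There is a positive integer $D$ such that $e(G)\le D|G|$ for all $G\in\mathbb G$.*

**Lemma 2.2** (Alon, Seymour and Thomas [1]). *Every $K_r$-minor free graph of order $n$ has a set of at most $r^{3/2}\sqrt n$ vertices whose deletion leaves components of order at most $n/2$.*

**Lemma 2.3** (Ding, Johnson and Seymour [5]). *A connected $K_{1,t}$-minor free graph of order $N\ge t+2$ has at most $\binom t2+N-t$ edges.*

The next lemma collects three elementary facts.

**Lemma 2.4.**

1. *If $|F|=k$ and $k+a(H)\le|H|$, then $a(F\nabla H)=k+a(H)$.*
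2. *If $H_0\subseteq H$ and $|H|\ge|H_0|+k$, then $K_k\nabla H_0$ is a minor of $kK_1\nabla H$.*
3. *If $|H|\ge3$ and an edge $e$ lies in no triangle of $H$, then $a(H/e)\ge a(H)$.*

*Proof.* (1) We may assume $k\ge1$. The Laplacian eigenvalues of the join are $0$, $k+|H|$, the numbers $k+\lambda_i(H)$ for $i\ge2$, and the numbers $|H|+\lambda_j(F)$ for $j\ge2$.

(2) Contract a matching between the $k$ added vertices and $V(H)\setminus V(H_0)$.

(3) Lift a function on $H/e$ to $H$ by giving both ends of $e$ the same value. This preserves $\mathcal E$ and does not decrease the variance. ∎

## 3 Characterization of $G-K$

In this section, $G\in\mathbb G$ has large order $n$ and satisfies $a(G)\ge s$. Every extremal graph qualifies, because $a(K_{s,n-s})=s$. Theorem 3.1 below holds with $K=\varnothing$ when $s=0$, so we assume $s\ge1$.

We first locate $K$. The use of a separator follows [3], and the contraction argument is as in Ossona de Mendez, Oum and Wood [13].

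**Lemma 3.1.** *Some set $K$ of $s$ vertices has $\Omega(\sqrt n)$ common neighbors.*

*Proof.* A bounded number of applications of Lemma 2.2 gives a set $S$ with $|S|=O(\sqrt n)$ such that every component of $G-S$ has order at most $n/(2s)$. Summing (1) over these components, we get
$$e(V(G)\setminus S,S)\ge\left(s-\tfrac12\right)(n-|S|).$$
Let $Y=\{y\notin S: d_S(y)\ge s\}$. Then $e(Y,S)\ge(n-|S|)/2$. By Lemma 2.1, $e(Y,S)\le D(|Y|+|S|)$, and so $|Y|\ge n/(3D)$.

Build a graph $F$ on $S$, starting with no edges and examining the vertices of $Y$ one at a time. If $y$ has two neighbors in $S$ that are not yet adjacent in $F$, join one such pair and call $y$ *used*. The final graph $F$ is a minor of $G$, so at most $D|S|$ vertices are used. For each unused $y\in Y$, the neighbors of $y$ in $S$ form a clique of $F$ with at least $s$ vertices.

By Lemma 2.1, $F$ is $2D$-degenerate, so it has at most $4^D|S|$ nonempty cliques. Hence some $s$-clique of $F$ lies in the neighborhood of at least
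$$\frac{|Y|-D|S|}{4^D|S|}=\Omega(\sqrt n)$$
vertices of $Y$. ∎

Fix this set $K$ and let $H=G-K$. Let $W$ be the set of common neighbors of $K$, and let $Z=V(H)\setminus W$. The following lemma takes the place of the $(s,t)$-property of [18].

**Lemma 3.2.** *If $H[U]$ is connected, then fewer than $t$ vertices of $W\setminus U$ have a neighbor in $U$.*

*Proof.* Otherwise, contract $U$ to one vertex. This vertex and $K$ have $t$ common neighbors, which gives a $K_{s+1,t}$-minor. ∎

For $f:V(H)\to\mathbb R$, define
$$Q(f)=\mathcal E_H(f)-\sum_{z\in Z}f(z)^2 .$$
The next lemma loosely resembles local edge maximality. When $f$ varies slowly, $\mathcal E_H(f)$ is small, and the missing edges to $K$ decide the sign of $Q(f)$.

**Lemma 3.3.** *If $\sum_xf(x)=0$, then $Q(f)\ge0$.*

*Proof.* Extend $f$ by zero on $K$. Since $d_K(z)\le s-1$ for $z\in Z$,
$$s\|f\|^2\le\mathcal E_G(f)=\mathcal E_H(f)+\sum_{x\in V(H)}d_K(x)f(x)^2\le Q(f)+s\|f\|^2 .\qquad∎$$

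**Theorem 3.1.** *We have $G=G[K]\nabla H$. Moreover, $H$ is $K_{1,t}$-minor free and $a(G)=s+a(H)$.*

*Proof.* Suppose that $Z\neq\varnothing$. For $z\in Z$ and $x\in V(H)$, let $h_z(x)$ be the least number of vertices of $W$ on a path in $H$ from $z$ to $x$, ends included. Put $h_z(x)=\infty$ if there is no such path. For a given $z$ and an integer $i\ge0$, let $L_i=\{x:h_z(x)=i\}$. We establish three claims.

**Claim 3.1.** *An edge that meets some $L_i$ lies within one layer or joins two consecutive layers. Furthermore, $L_0\subseteq Z$, $|L_i\cap W|<t$ and $e(L_i,L_{i+1})\le t|L_i|$.*

*Proof.* For an edge $xy$, we have $h_z(y)\le h_z(x)+1$, and $h_z(y)\le h_z(x)$ if $y\in Z$. This proves the first assertion. It also shows that every edge from $L_i$ to $L_{i+1}$ ends in $L_{i+1}\cap W$.

Clearly $L_0\subseteq Z$. Initial segments of optimal paths show that $L_0\cup\cdots\cup L_i$ induces a connected graph, and that every vertex of $L_{i+1}\cap W$ has a neighbor in it. By Lemma 3.2, $|L_{i+1}\cap W|<t$. The bound on $e(L_i,L_{i+1})$ follows. ∎

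Let $\eta=1/(4t^2)$, $q=1-\eta$ and $M=\lceil\eta^{-1}\ln n\rceil$, so that $q^M\le1/n$. Define
$$f_z(x)=\begin{cases}q^{h_z(x)}&\text{if }h_z(x)\le M,\\0&\text{otherwise.}\end{cases}$$

**Claim 3.2.** *$Q(f_z)\le-\|f_z\|^2/(10t^3)$ for every $z\in Z$.*

*Proof.* Let $\sigma=\sum_{x\in Z}f_z(x)^2$. Then $\sigma\ge f_z(z)^2=1$. By Claim 3.1,
$$\sum_{x\in W}f_z(x)^2\le t\sum_{i\ge1}q^{2i}\le \frac t\eta=4t^3,$$
so $\|f_z\|^2\le5t^3\sigma$. By Claim 3.1 again,
$$\mathcal E_H(f_z)\le\sum_{i<M}t|L_i|q^{2i}\eta^2+t|L_M|q^{2M}\le t\eta^2\|f_z\|^2+\frac tn\le\frac{5\sigma}{16}+\frac tn\le\frac\sigma2 .$$
Therefore $Q(f_z)\le-\sigma/2\le-\|f_z\|^2/(10t^3)$. ∎

**Claim 3.3.** *$h_z(z')\le2M$ for all $z,z'\in Z$.*

*Proof.* Suppose that $h_z(z')>2M$. Then the supports of $f_z$ and $f_{z'}$ are disjoint, and no edge joins them. Choose $\kappa$ so that $f_z-\kappa f_{z'}$ has sum zero. By Claim 3.2,
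$$Q(f_z-\kappa f_{z'})=Q(f_z)+\kappa^2Q(f_{z'})<0,$$
contrary to Lemma 3.3. ∎

Now fix $z\in Z$. Let $\ell=|W|=\Omega(\sqrt n)$ and $R=\lfloor\ell/(4t)\rfloor$. Define
$$g(x)=\min\left\{1,\ \max\left\{0,\frac{h_z(x)-2M-1}{R}\right\}\right\},$$
so that $g(x)=1$ when $h_z(x)=\infty$. By Claim 3.3, $g$ vanishes on $Z$, and $L_i\subseteq W$ for $i\ge2M+1$. Since $M=O(\log n)$, Claim 3.1 gives
$$Q(g)=\mathcal E_H(g)\le\frac{t^2}{R},\qquad\sum_xg(x)\ge\ell-t(2M+1+R)\ge\frac\ell2 .$$

Choose $\kappa$ so that $f_z-\kappa g$ has sum zero. By the Cauchy–Schwarz inequality, $0<\kappa\le2\sqrt n\,\|f_z\|/\ell$. The supports of $f_z$ and $g$ are disjoint, and no edge joins them. Hence
$$Q(f_z-\kappa g)\le\|f_z\|^2\left(-\frac1{10t^3}+\frac{4nt^2}{\ell^2R}\right)<0,$$
because $\ell^2R=\Omega(n^{3/2})$. This contradicts Lemma 3.3.

Thus $Z=\varnothing$ and $G=G[K]\nabla H$. A $K_{1,t}$-minor of $H$ would give a $K_{s+1,t}$-minor of $G$, so there is none. In particular $a(H)\le2\Delta(H)<2t$, and Lemma 2.4(1) yields $a(G)=s+a(H)$. ∎

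## 4 Proof of Theorems 1.2, 1.3 and 1.4

**Proof of Theorem 1.2.** We use the following facts from [7]:

- $\mu$ is minor-monotone;
- $\mu(P_N)=1$ for $N\ge2$, $\mu(K_{1,3})=2$ and $\mu(K_j)=j-1$;
- $\mu(K_1\nabla F)=\mu(F)+1$ whenever $F$ has an edge.

Thus $\mu(K_{m-1}\nabla P_N)=m$ and $\mu(K_m\nabla3K_1)=m+1$. By Lemma 2.4(2), $K_m\nabla3K_1$ is a minor of $K_{m,m+3}$. Hence the class of graphs with $\mu\le m$ has $s=m-1$.

By Theorem 3.1, $G=F\nabla H$, where $|F|=m-1$ and $|H|=N=n-m+1$. If $\Delta(H)\ge3$, then Lemma 2.4(2) gives the minor $K_{m-1}\nabla K_{1,3}=K_m\nabla3K_1$, which is impossible. Since $a(G)\ge a(K_{m-1}\nabla P_N)>s$, the graph $H$ is connected. So $H$ is $P_N$ or $C_N$.

If $H=C_N$, then $F$ is not complete, for otherwise $G$ has a $K_{m+2}$-minor. When $m=2$, this forces $G\cong K_1\nabla P_{n-1}$.

When $m\ge3$, every non-complete $F$ satisfies
$$F\nabla C_N\subseteq K_{m-3}\nabla(2K_1\nabla C_N).$$
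The last graph has $\mu\le m$, because the double wheel is planar. As $a(C_N)>a(P_N)$, the result follows from Lemma 2.4(1). ∎

**Proof of Theorem 1.3.** Let $|F|=r-2$. In a $K_r$-minor of $F\nabla NK_1$, two branch sets would avoid $F$. They would be two non-adjacent single vertices, so there is no such minor. On the other hand, $K_{r-1,r}$ has a $K_r$-minor. Hence $s=r-2$.

Suppose that $a(G)\ge r-2$. By Theorem 3.1, $G=F\nabla H$ with $|F|=r-2$. An edge of $H$ would give a $K_r$-minor by Lemma 2.4(2), so $H$ has no edges. Every such join has algebraic connectivity $r-2$ by Lemma 2.4(1). ∎

In the rest of this section, $\Sigma$ is a closed surface of Euler genus $\gamma$, $p=\lfloor\gamma/2\rfloor+1$, and $N=n-2$ is large. The proof of the upper bound was suggested by the comparison of an Eulerian metric graph with a circle, due to Kurasov and Naboko [10].

**Lemma 4.1.** *If $|H|=N$ and $2K_1\nabla H$ embeds in $\Sigma$, then $a(H)\le4\sin^2\frac{\pi p}{N-2\gamma}$.*

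*Proof.* Let $u,v$ be the two added vertices, and let $B\cong K_{2,N}$ consist of the edges at $u$ and $v$. By a *face* we mean a component of $\Sigma\setminus B$, which need not be a disc. By Euler's inequality, the number of faces is at least
$$2-\gamma-(N+2)+2N=N-\gamma.$$

Let $x_1,\dots,x_N$ be the cyclic order of $V(H)$ around $u$. Call the angle between $ux_i$ and $ux_{i+1}$ *corner $i$*. Since $x_i$ has degree two in $B$, the faces incident with $x_i$ are those containing corner $i-1$ or corner $i$. In particular, every face $\Phi$ contains some number $j_\Phi\ge1$ of corners, and
$$\sum_\Phi(j_\Phi-1)\le\gamma.\tag{2}$$
Call $\Phi$ *large* if $j_\Phi\ge2$. By (2), at most $2\gamma$ corners lie in large faces.

Each edge of $H$ is drawn in a face. So it either joins two vertices incident with the same large face, or equals $x_ix_{i+1}$ for a corner $i$ that is alone in its face.

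Take the auxiliary cycle $x_1x_2\cdots x_Nx_1$, and contract $x_ix_{i+1}$ whenever corner $i$ lies in a large face. This gives a cycle $C$ of length at least $N-2\gamma$. Each function $f'$ on $C$ lifts to a function $f$ on $V(H)$ with $\|f\|\ge\|f'\|$.

Let $f'$ range over the span of the first $\gamma+2$ Laplacian eigenvectors of $C$. We require $f$ to be constant on the vertices of $H$ incident with each large face. By (2), this imposes at most $\gamma$ linear conditions. We also require $\sum_xf(x)=0$. Some $f'\ne0$ satisfies all these conditions, and then
$$a(H)\|f\|^2\le\mathcal E_H(f)\le\mathcal E_C(f')\le\lambda_{\gamma+2}(C)\|f\|^2 .$$
Since $\lfloor(\gamma+2)/2\rfloor=p$, the lemma follows. ∎

Let $\Theta_{p,\ell}$ consist of two *poles* joined by $2p$ internally disjoint paths, each with $\ell$ internal vertices. Its continuous analogue is the pumpkin graph, a known maximizer of the spectral gap of metric graphs [2, 9].

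**Lemma 4.2.** *$a(\Theta_{p,\ell})\ge4\sin^2\frac{\pi}{2\ell+2}$.*

*Proof.* The functions that agree on all $2p$ paths form an invariant subspace of the Laplacian. Functions in its orthogonal complement vanish at the poles. An eigenvector of the latter kind therefore restricts to an eigenvector of a path with zero boundary values. Its eigenvalue is $4\sin^2\frac{j\pi}{2\ell+2}$ for some $1\le j\le\ell$.

Now let $f$ agree on all paths, and let $f'$ be its restriction to the cycle $C_{2\ell+2}$ formed by two of them. Then $\mathcal E(f)=p\,\mathcal E(f')$ and $\operatorname{Var}(f)\le p\operatorname{Var}(f')$. Thus $\mathcal E(f)\ge a(C_{2\ell+2})\operatorname{Var}(f)$, as required. ∎

**Lemma 4.3.** *Let $\gamma$ be even. The multigraph with two vertices $u,v$ and $2p$ parallel edges embeds in $\Sigma$ with exactly two faces. Both faces are discs, and each edge occurs once on the boundary of each face.*

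*Proof.* Take two $2p$-gons. In each, label the corners alternately by $u$ and $v$, and label the sides by $1,\dots,2p$ in some order. Glue sides with equal labels, matching $u$ to $u$ and $v$ to $v$.

The $u$-corners of polygon $j$ pair up its sides, and so define a perfect matching $M_j$ on $\{1,\dots,2p\}$. Its $v$-corners define a perfect matching $M_j'$. Any two perfect matchings whose union is a Hamilton cycle arise from a polygon in this way. For $p=1$, a double edge counts as a Hamilton cycle.

Suppose that $M_1\cup M_2$ and $M_1'\cup M_2'$ are also Hamilton cycles. Then the $u$-corners form one vertex and the $v$-corners form another. The resulting surface has Euler characteristic $2-2p+2$, and hence Euler genus $2p-2=\gamma$.

An orientation of polygon $j$ colors each side according to whether it runs from $u$ to $v$. The two colorings so obtained are the proper 2-colorings of $M_j\cup M_j'$. Hence the surface is orientable if and only if the union of the four matchings is bipartite.

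For orientable $\Sigma$, take $M_2=M_1'$ and $M_2'=M_1$.

For non-orientable $\Sigma$, we have $p\ge2$. Start with the proper 3-edge-coloring of $K_4$. Repeatedly replace a vertex by a triangle, giving each new edge the color of the outside edge at the opposite corner. After $p-2$ steps we have a cubic graph of order $2p$ that contains a triangle. Any two of its color classes $A_1,A_2,A_3$ form a Hamilton cycle, since this holds in $K_4$ and each step preserves it. Take $M_1=M_2'=A_1$, $M_1'=A_2$ and $M_2=A_3$. ∎

**Proof of Theorem 1.4.** Every $K_{2,m}$ is planar, while $K_{3,2\gamma+3}$ does not embed in $\Sigma$ by Euler's inequality. So $s=2$, and the upper bound follows from Theorem 3.1 and Lemma 4.1.

For the lower bound we may assume that $\gamma$ is even. Indeed, a surface of odd Euler genus $\gamma$ is obtained by adding a crosscap to the orientable surface of Euler genus $\gamma-1$, and $p$ is the same for both.

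Let $\ell=\lceil N/(2p)\rceil$, and write $N=\ell_1+\cdots+\ell_{2p}$ with $\ell_i\in\{\ell-1,\ell\}$. In the embedding of Lemma 4.3, replace edge $i$ by $\ell_i$ parallel paths of length two. Join their middle vertices consecutively, forming a path $J_i$.

Each of the two original faces is now incident with one end of every $J_i$. In each of these faces, join the end of $J_1$ to the ends of all the other paths. This embeds a graph $2K_1\nabla H$ in $\Sigma$, where $H$ is obtained from $\Theta_{p,\ell}$ by contracting at most three edges on each path. By Lemmas 2.4 and 4.2,
$$a(2K_1\nabla H)\ge2+4\sin^2\frac{\pi}{2\ell+2}\ge2+4\sin^2\frac{\pi p}{N+4p}.\qquad∎$$

## 5 Proof of Theorem 1.5

The first assertion is contained in Theorem 3.1. Let $N=n-s$ and
$$\mathbb H=\{H: sK_1\nabla H\in\mathbb G\}.$$
This class is minor-closed and excludes $K_{1,t}$. By Theorem 3.1 and Lemma 2.4(1), for large $n$,
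$$a(n,\mathbb G)=s+a(N,\mathbb H).\tag{3}$$

Suppose that $\mathbb H$ excludes a path. Its members have bounded degree, so its connected members have bounded order. Then $a(N,\mathbb H)=0$ for large $N$, which gives the first case of the theorem. From now on, assume that $\mathbb H$ contains all paths.

A large connected graph $H\in\mathbb H$ has fewer than $t$ vertices of degree one. Together with Lemma 2.3, this gives
$$\sum_{x\in V(H)}|d_H(x)-2|=O(1).\tag{4}$$
Hence $H$ is a subdivision of a multigraph, possibly with loops, that has at most $k$ edges, where $k$ is a constant. We call the subdivided edges the *threads* of $H$.

A *metric graph* $\Gamma$ is a connected multigraph whose edges are intervals of positive length. Define
$$\Pi(\Gamma)=\sup\Big\{\min_\xi\int_\Gamma(\varphi-\xi)^2:\ \int_\Gamma(\varphi')^2\le1\Big\},$$
where $\varphi$ is continuous and piecewise $C^1$. Thus $1/\Pi(\Gamma)$ is the spectral gap of $\Gamma$.

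Multiplying all lengths by $L$ multiplies $\Pi$ by $L^2$. Shrinking an edge, or a part of an edge, to a point does not increase $\Pi$, by the lifting used in Lemma 2.4(3). Let $\Gamma_H$ denote $H$ with all edges of length one.

**Lemma 5.1.** *If $H\in\mathbb H$ is connected of order $N$, then $1/a(H)=\Pi(\Gamma_H)+O(N)$.*

*Proof.* Let $\int(\varphi')^2\le1$, let $\xi$ lie in the range of $\varphi$, and put $\psi=\varphi-\xi$. By the Cauchy–Schwarz inequality, $\psi^2\le e(H)=O(N)$ everywhere. On each edge $xy$,
$$\Big|\int_{xy}\psi^2-\frac{\psi(x)^2+\psi(y)^2}{2}\Big|\le\int_{xy}|\psi\psi'| .$$
The right-hand sides sum to at most $(\int\psi^2)^{1/2}=O(N)$. By (4),
$$\int\psi^2=\sum_{x\in V(H)}\psi(x)^2+O(N).$$

Let $f$ be the restriction of $\varphi$ to $V(H)$. The minima defining the variances of $\varphi$ and $f$ are both attained in the range of $\varphi$. So these variances differ by $O(N)$. Finally, $\mathcal E_H(f)\le\int(\varphi')^2$, with equality when $\varphi$ is linear on every edge. Taking suprema proves the lemma. ∎

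Let $\mathbb T$ be the finite set of connected multigraphs with between $1$ and $k$ edges, all of whose simple subdivisions belong to $\mathbb H$. Define $c$ by
$$\frac1c=\inf\Pi(\Gamma),$$
where $\Gamma$ ranges over the metric graphs of total length one whose underlying multigraph is in $\mathbb T$.

Since $K_2\in\mathbb T$, we have $c\ge\pi^2$. One full sine wave on a longest edge shows that $c\le4\pi^2k^2$.

**Lemma 5.2.** *$1/a(N,\mathbb H)=N^2/c+O(N)$.*

*Proof.* For each connected multigraph $T\notin\mathbb T$ with between $1$ and $k$ edges, fix a simple subdivision of $T$ outside $\mathbb H$. Let $\ell_0\ge3$ exceed the size of each of these finitely many graphs.

Let $H\in\mathbb H$ be connected of large order $N$. Shrink every thread of length less than $\ell_0$ to a point. The result is a graph $H'\in\mathbb H$ with at least $N-O(1)$ edges. It is a subdivision of a multigraph $T$ in which every edge has become a thread of length at least $\ell_0$.

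If $T\notin\mathbb T$, then $H'$ contracts to the fixed subdivision of $T$, a contradiction. So $T\in\mathbb T$, and
$$\Pi(\Gamma_H)\ge\Pi(\Gamma_{H'})\ge\frac{(N-O(1))^2}{c}.$$
Lemma 5.1 now gives $1/a(N,\mathbb H)\ge N^2/c-O(N)$.

Conversely, choose $T\in\mathbb T$ and a metric graph $\Gamma$ on $T$, of total length one, with $\Pi(\Gamma)\le1/c+1/N$. Scale it to total length $N+4k$. Round every length down to an integer, and shrink each edge of length less than three to a point.

The result is $\Gamma_H$ for a simple connected graph $H$. This graph is a minor of a subdivision of $T$, so $H\in\mathbb H$. Also $N+k\le e(H)\le N+4k$, and hence $N\le|H|\le N+4k+1$. By Lemma 5.1,
$$\frac1{a(H)}\le(N+4k)^2\Big(\frac1c+\frac1N\Big)+O(N)=\frac{N^2}{c}+O(N).$$
Contract $|H|-N$ edges of a longest thread. By Lemma 2.4(3), the resulting graph of order $N$ satisfies the same bound. ∎

By Lemma 5.2, $a(N,\mathbb H)=cN^{-2}+O(N^{-3})$. Together with (3), this proves Theorem 1.5. ∎
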